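\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\title{The geometrically broken object is extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent
{\small \textbf{Abstract -}}
{\small We consider an object broken by infinitely many cuts which share a
given law but may depend on each other in any way. An exact identity shows that
the geometrically broken object is the unique minimizer of the average of
$Y=\sum_s W_s^2$. We determine which moments of $Y$, and which additive
observables, it also minimizes. Every stationary breaking with random cuts is
non self-averaging, with an explicit and sharp lower bound on the variance of
$Y$. Without stationarity, self-averaging can be restored beyond a threshold
that we locate.}
\vspace{1cm}
\\
In this paper we show that De Martino's geometrically broken object
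\cite{demartino} is an extreme case of a much wider class of broken objects,
and that its lack of self-averaging is shared by every stationary member of
the class with random cuts. The averages computed in Ref.~\cite{demartino} for
one way of correlating the cuts thereby become optimal bounds for the other
ways.

In spin glasses, random maps and several other disordered models, phase space
splits into infinitely many pieces whose weights $W_s$ vary from sample to
sample \cite{df,derrida}. The usual probe is the probability
\begin{equation}
Y=\sum_s W_s^2
\end{equation}
that two random points fall in the same piece. Writing $\langle\cdot\rangle$
for the average over samples, one asks whether
\begin{itemize}
\item $\langle Y\rangle>0$, so that there are pieces of finite size;
\item $\mathrm{var}(Y)>0$, in which case $Y$ is \emph{non self-averaging}.
\end{itemize}
Both properties hold for the randomly broken object of Derrida and Flyvbjerg
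\cite{df}, where the cuts are independent. They also hold for the
geometrically broken object, where a single random cut is repeated for ever.
For a uniform cut the latter has $\langle Y\rangle=\log4-1$ and
$\langle Y^2\rangle=3-\log16$ \cite{demartino}.

Later work has been done mostly in statistics, where $\langle Y\rangle$ is
called the tie probability and the geometrical model is the geometric
stick-breaking process \cite{fmw,dmp}. Gil-Leyva and Mena \cite{gm} connected
the two models above by means of exchangeable cuts, and Gil-Leyva, Lijoi, Mena
and Pr\"unster \cite{glmp} did so by means of Markov cuts. These papers examine,
within particular families and partly by simulation, how dependence affects
the tie probability or the number of pieces hit by a random sample of points.
We know of no earlier bound on $Y$ that is optimal over all forms of dependence.

Let $\rho$ be a probability law on $]0,1[$, and let $p$ denote a variable with
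this law. A \emph{breaking} is any sequence of cuts $p_1,p_2,\ldots$, each with
law $\rho$. At step $s$ the fraction $1-p_s$ of what is left is set aside, so
that
\begin{equation}
R_0=1,\qquad R_s=p_1\cdots p_s,\qquad W_s=R_{s-1}(1-p_s).
\end{equation}
H\"older's inequality gives $\langle R_n\rangle\le\langle p^n\rangle\to0$.
Hence $R_n\to0$ and $\sum_sW_s=1$ with probability one. The breaking is
\emph{geometrical} if $p_1=p_2=\cdots$, and then $Y=y(p_1)$ with
\begin{equation}
y(q)=\frac{1-q}{1+q}.
\end{equation}
It is \emph{stationary} if $(p_2,p_3,\ldots)$ has the same law as
$(p_1,p_2,\ldots)$. Independent, geometrical, exchangeable and stationary Markov
cuts are all of this kind. We shall prove the following.
\begin{itemize}
\item[(i)] \emph{Every breaking satisfies
$\langle Y\rangle\ge\langle y(p)\rangle$, with equality only if it is
geometrical. More generally, $\langle F(Y)\rangle\ge\langle F(y(p))\rangle$ for
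every continuous, nondecreasing, concave $F$ on $[0,1]$.}
\item[(ii)] \emph{Let $m>0$. The inequality
$\langle Y^m\rangle\ge\langle y(p)^m\rangle$ holds for all $\rho$ and all
breakings if and only if $m\le1$. It holds for all $\rho$ and all stationary
breakings if and only if $m\le2$.}
\item[(iii)] \emph{If $\rho$ is not a point mass, every stationary breaking is
non self-averaging and obeys the bound (\ref{varbound}) below. The bound is
attained whenever $\rho$ has two equally likely values. For uniform $\rho$ it
gives $\mathrm{var}(Y)>1/47$.}
\item[(iv)] \emph{Let $a<b$ be the end points of the support of $\rho$ in
$[0,1]$. If $a=0$ or $a^2+b^2<1$, every breaking, stationary or not, is non
self-averaging. If $0<a<b<1$ and $a^2+b^2\ge1$, the law with equally likely
values $a,b$ admits a breaking with constant $Y$.}
\item[(v)] \emph{Let $\phi\in C^2[0,\infty[$ with $\phi(0)=\phi'(0)=0$. The
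geometrical breaking minimizes $\langle\sum_s\phi(LW_s)\rangle$ for all $L>0$ and
all $\rho$ if and only if the kernel $\kappa(r,q)$ defined in (\ref{kappa}) is
nondecreasing in $r$ for every $q\in]0,1[$.}
\end{itemize}

Let $Y'$ and $Y''$ be the values of $Y$ for the cuts $(p_2,p_3,\ldots)$ and
$(p_3,p_4,\ldots)$. Since $(1-q)^2=(1-q^2)y(q)$, we have
\begin{equation}\label{rec}
Y=(1-p_1)^2+p_1^2Y',\qquad Y=\sum_s\big(R_{s-1}^2-R_s^2\big)\,y(p_s).
\end{equation}
Thus $Y$ is a weighted mean of the numbers $y(p_s)$, and $0<Y<1$.

The classical tool for a statement like (i) is the rearrangement inequality of
Lorentz and Tchen \cite{lorentz,tchen}, which requires all mixed second
derivatives to be nonpositive. Means of the type (\ref{rec}) also occur in
economics, as utilities with endogenous discounting, and for monotone utilities
a related aversion to positive correlation is known \cite{epstein,bkl}. Here,
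however, $Y$ is not monotone in the cuts, and
\[
\frac{\partial^2Y}{\partial p_1\partial p_2}=4p_1\big[p_2(1+Y'')-1\big]
\]
takes both signs. We shall instead bound $Y$ from below by a sum of functions of
one cut each, as in Kantorovich duality, and compute the remainder exactly.

It costs nothing to do this for a general additive observable. Let $\phi$ be
continuously differentiable on $[0,\infty[$ with $\phi(0)=\phi'(0)=0$, and put
$\Phi_L=\sum_s\phi(LW_s)$, where $L>0$ is the initial size of the object. For
$r\ge0$ and $0\le q<1$ let $u_j=r(1-q)q^j$, and define
\begin{equation}\label{kappa}
V(r,q)=\sum_{j\ge0}\phi(u_j),\qquad
\kappa(r,q)=r\sum_{j\ge0}q^j\big[\phi'(u_j)-\phi'(u_{j+1})\big].
\end{equation}
So $V(r,q)$ is the value of the observable for an object of size $r$ broken
geometrically with cut $q$. We have $V(r,0)=\phi(r)$. Moreover $V(r,q)\to0$ as
$q\to1$, because $|V(r,q)|\le r\max_{u\le r(1-q)}|\phi'(u)|$. Termwise
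differentiation is allowed since $\phi'$ is locally bounded, and it gives
\begin{equation}\label{dV}
-\frac{\partial V}{\partial q}
=r\sum_{i\ge0}(i+1)q^i\big[\phi'(u_i)-\phi'(u_{i+1})\big]
=\sum_{j\ge0}\kappa(rq^j,q).
\end{equation}

Call $\phi$ \emph{admissible} if $\kappa(r,q)$ is nondecreasing in $r$ for every
$q\in]0,1[$. In that case $\kappa\ge0$, as $\kappa(0,q)=0$, and (\ref{dV}) may be
integrated term by term:
\begin{equation}\label{H}
V(r,z)=\sum_{j\ge0}H_j(r,z),\qquad H_j(r,z)=\int_z^1\kappa(rq^j,q)\,dq .
\end{equation}
Each $H_j$ is nonnegative and nonincreasing in $z$. Therefore the quantities
\[
G_s=\sum_{j\ge0}H_j(LR_s,p_{s+1+j})
\]
satisfy $0\le G_s\le V(LR_s,0)=\phi(LR_s)$, and they tend to zero as
$s\to\infty$.

By the definition of $V$ we have
$\phi(LW_s)=V(LR_{s-1},p_s)-V(LR_s,p_s)$. Expanding both terms with (\ref{H}),
we find
\begin{align*}
\phi(LW_s)-G_{s-1}+G_s
={}&\sum_{j\ge1}\big[H_j(LR_{s-1},p_s)-H_j(LR_{s-1},p_{s+j})\big]\\
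&-\sum_{j\ge1}\big[H_{j-1}(LR_s,p_s)-H_{j-1}(LR_s,p_{s+j})\big],
\end{align*}
where all series converge absolutely. The right-hand side equals
$\sum_{t>s}\Delta_{st}$, with
\begin{equation}\label{Delta}
\Delta_{st}=\int_{p_s}^{p_t}\Big[\kappa\big(LR_{s-1}q^{t-s},q\big)
-\kappa\big(LR_{s-1}p_sq^{t-s-1},q\big)\Big]dq .
\end{equation}
By admissibility the integrand is nonnegative for $q>p_s$ and nonpositive for
$q<p_s$. Hence $\Delta_{st}\ge0$, whichever of $p_s$ and $p_t$ is the larger.
Summing over $s$ we obtain, sample by sample,
\begin{equation}\label{identity}
\Phi_L=\sum_{j\ge0}H_j(L,p_{j+1})+\sum_{s<t}\Delta_{st}.
\end{equation}
The average of the first sum depends on $\rho$ alone, and by (\ref{H}) it equals
$\langle V(L,p)\rangle$. Thus every breaking satisfies
\begin{equation}\label{mean}
\langle\Phi_L\rangle=\langle V(L,p)\rangle+\sum_{s<t}\langle\Delta_{st}\rangle
\ \ge\ \langle V(L,p)\rangle .
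\end{equation}
If $\kappa$ is strictly increasing in $r$, then $\Delta_{1t}>0$ unless
$p_t=p_1$, and equality in (\ref{mean}) forces the breaking to be geometrical.

We apply this first to $Y$, that is to $\phi(W)=W^2$ and $L=1$. Then
$\kappa(r,q)=2r^2y(q)$, which is strictly increasing in $r$, and (\ref{mean})
reads
\begin{equation}\label{meanY}
\langle Y\rangle=\langle y(p)\rangle+2\sum_{s<t}\bigg\langle R_{s-1}^2
\int_{p_s}^{p_t}y(q)\,(q^2-p_s^2)\,q^{2(t-s-1)}dq\bigg\rangle .
\end{equation}
This proves the first part of (i). In particular, uniform cuts give
$\langle Y\rangle\ge\log4-1$ however they are correlated. As a check, for
independent uniform cuts the last term of (\ref{meanY}) reduces to
$\int_0^1q(1-q)(1+q)^{-1}dq=\frac32-\log4$, and the known value
$\langle Y\rangle=\frac12$ is recovered.

To pass from the average to the distribution we use an argument of Meilijson and
N\'adas \cite{mn}. Write $x_+=\max(x,0)$. Given $\tau\in]0,1]$, choose $z$ with
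$y(z)=\tau$, so that $\tau=\sum_jH_j(1,z)$. By (\ref{identity}),
\[
(\tau-Y)_+\le\sum_{j\ge0}\big(H_j(1,z)-H_j(1,p_{j+1})\big)_+ .
\]
On averaging, every $p_{j+1}$ may be replaced by the same variable $p$. The
differences then all have the sign of $p-z$, so the sum of their positive parts
is the positive part of their sum. Hence
\begin{equation}\label{stop}
\big\langle(\tau-Y)_+\big\rangle\le\big\langle(\tau-y(p))_+\big\rangle .
\end{equation}
Any $F$ as in (i) has the form $F(u)=F(1)-\int(\tau-u)_+\,\mu(d\tau)$ for a
positive measure $\mu$ on $]0,1]$, and this completes the proof of (i).

For uniform $\rho$ the right-hand side of (\ref{stop}) is
$2\tau-2\log(1+\tau)\le\tau^2$. Taking $\tau=2u$ gives
$\mathrm{Prob}(Y\le u)\le4u$ for every breaking. The geometrical value is
$2u/(1+u)$, so no form of dependence can make small values of $Y$ much more
likely.

We come to (ii). For $m\le1$ the inequality is contained in (i). Let $1<m\le2$,
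let the breaking be stationary, and write $y_1=y(p_1)$. By (\ref{rec}),
$Y-y_1=p_1^2(Y'-y_1)$. Hence $Y$ lies between $y_1$ and $Y'$, and
\[
Y-y_1=\frac{p_1^2}{1-p_1^2}\,(Y'-Y)=\frac{(1-y_1)^2}{4y_1}\,(Y'-Y).
\]
The function $h(u)=\frac m4u^{m-2}(1-u)^2$ is decreasing and integrable on
$]0,1[$. Using first the convexity of $u^m$, and then the order of the three
points, we get
\begin{equation}
Y^m-y_1^m\ \ge\ my_1^{m-1}(Y-y_1)=h(y_1)(Y'-Y)\ \ge\ \int_Y^{Y'}h(u)\,du .
\end{equation}
Since $Y$ and $Y'$ have the same law, the last integral averages to zero; this
is the coboundary device of ergodic optimization \cite{jenkinson}. Therefore
$\langle Y^m\rangle\ge\langle y(p)^m\rangle$. In particular $3-\log16$ is the
least second moment that a stationary breaking with uniform cuts can have.

Neither range of $m$ can be extended. Let $m>2$ and fix an integer $N$ with
$N^{m-2}>2^m$. Take cuts of period $N^2$ with a uniformly random phase, one cut
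in each period being $1-N\epsilon$ and the others $1-\epsilon$. This breaking is
stationary, and for small $\epsilon$
\[
Y=\frac{W_1^2+\cdots+W_{N^2}^2}{1-R_{N^2}^2}
\le\frac{(2N^2-1)\,\epsilon^2}{2(N^2+N-1)\,\epsilon+O(\epsilon^2)}\le\epsilon .
\]
On the other hand
$\langle y(p)^m\rangle\ge N^{-2}(N\epsilon/2)^m>\epsilon^m$.

Now let $m>1$ and drop stationarity. Take $p$ uniform, put
$p_2=p_3=\cdots=p$, fix $\alpha\in]0,1[$ and set, for small $\epsilon$,
\[
p_1=\begin{cases}
p & \text{if } p<\alpha,\\
p+\epsilon & \text{if } \alpha\le p<1-\epsilon,\\
p+\epsilon-1+\alpha & \text{if } p\ge1-\epsilon .
\end{cases}
\]
Then $p_1$ is uniform too. In the three cases (\ref{rec}) gives respectively
$Y=y(p)$, $Y=(1-2\epsilon)y(p)+O(\epsilon^2)$ and
$Y=(1-\alpha)^2+O(\epsilon)$. Consequently
\[
\langle Y^m\rangle-\langle y(p)^m\rangle
=\epsilon\bigg[(1-\alpha)^{2m}-2m\int_\alpha^1y(q)^m\,dq\bigg]+o(\epsilon).
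\]
The integral is at least $2^{-m}(1-\alpha)^{m+1}/(m+1)$, and $2m>m+1$. So the
bracket is negative when $\alpha$ is close to $1$, and (ii) is proved.

We can now discuss self-averaging. Let $\sigma$ denote the standard deviation,
suppose that $\rho$ is not a point mass, and define
\begin{equation}
\eta(p)=(1-p)^2-c\,(1-p^2),\qquad
c=\frac{\langle(1-p)^2(1-p^2)\rangle}{\langle(1-p^2)^2\rangle}.
\end{equation}
Since $\eta=(1-p^2)(y(p)-c)$ and $y(p)$ is not constant,
$\langle\eta^2\rangle>0$. The choice of $c$ gives
$\langle(1-p^2)\eta\rangle=0$. It follows that $\eta$ takes both signs, that
$\langle\eta\rangle=\langle p^2\eta\rangle$, and that
$\langle(1-p)^2\eta\rangle=\langle\eta^2\rangle$.

Multiply the relation $(1-p_1)^2=Y-p_1^2Y'$ by $\eta(p_1)$ and average. For a
stationary breaking $\langle Y\rangle=\langle Y'\rangle$, so the products of
averages cancel and we are left with
\begin{equation}\label{cov}
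\langle\eta^2\rangle=\mathrm{cov}\big(\eta(p_1),Y\big)
-\mathrm{cov}\big(p_1^2\eta(p_1),Y'\big).
\end{equation}
We also have $\sigma(Y')=\sigma(Y)$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{varbound}
\mathrm{var}(Y)\ \ge\
\bigg(\frac{\langle\eta^2\rangle}{\sigma(\eta)+\sigma(p^2\eta)}\bigg)^2>0 .
\end{equation}
The right-hand side involves only $\rho$. No mixing, Markov or ergodic
assumption has been made.

To see that (\ref{varbound}) is sharp, let $\rho$ have equally likely values
$a<b$, and let the cuts alternate between them, starting from either one with
probability $\frac12$. All four variables in (\ref{cov}) are then functions of
the two-valued variable $p_1$, so both Cauchy--Schwarz inequalities are
equalities. The functions $\eta$ and $p^2\eta$ are positive at $a$ and negative
at $b$, while $Y+Y'$ is constant. Hence the two covariances have opposite signs,
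and (\ref{varbound}) is an equality.

For uniform $\rho$ we find $c=\frac9{16}$ and $16\eta=(1-p)(7-25p)$, with
\[
\langle\eta^2\rangle=\frac1{32},\qquad
\mathrm{var}(16\eta)=\frac{68}9,\qquad
\mathrm{var}(16p^2\eta)=\frac{44}{105}.
\]
Every stationary breaking with uniform cuts therefore has
\begin{equation}
\mathrm{var}(Y)\ \ge\ \frac14\bigg(\sqrt{\frac{68}9}+\sqrt{\frac{44}{105}}\bigg)^{-2}
>\ \frac1{47},
\end{equation}
which completes the proof of (iii). Independent uniform cuts give $1/24$, so
this estimate is within a factor two of the best possible one.

Without stationarity the answer depends on the support of $\rho$. Put
$T_u(x)=(1-u)^2+u^2x$, so that $Y=T_{p_1}(Y')$. Since
$T_u(x)=y(u)+u^2(x-y(u))$, we have
\begin{equation}\label{gap}
T_a\big(y(b)\big)-T_b\big(y(a)\big)=(1-a^2-b^2)\big(y(a)-y(b)\big).
\end{equation}
Suppose that $Y$ equals a constant $Y_0$ with probability one. By (\ref{rec}),
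$Y'$ lies in $[y(b),y(a)]$. Hence
\[
T_u\big(y(b)\big)\le Y_0\le T_u\big(y(a)\big)
\]
for $\rho$-almost every $u$, and by continuity for every $u$ in the support. If
$a=0$, the choice $u=0$ gives $Y_0\ge1$, which is impossible. Otherwise we take
$u=a$ on the left and $u=b$ on the right, and (\ref{gap}) gives $a^2+b^2\ge1$.
This proves the first half of (iv), which covers the uniform law and all beta
laws.

Conversely, let $0<a<b<1$ and $a^2+b^2\ge1$. For a sequence $\omega$ of $a$'s
and $b$'s, let $\bar\omega$ be the sequence with the two letters exchanged, and
put $D(\omega)=Y(\omega)-Y(\bar\omega)$. It suffices to find $\omega$ with
$D(\omega)=0$. Indeed, choosing $\omega$ or $\bar\omega$ with probability
$\frac12$ then gives each cut the required law and makes $Y$ constant. This is a
nonlinear instance of what is called a joint mix \cite{wang}.

We build $\omega$ one letter at a time, in the manner of R\'enyi's greedy
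expansions \cite{renyi}. Call a finite word $w$ \emph{good} if
\[
D(wb^\infty)\le0\le D(wa^\infty).
\]
The empty word is good, because $y(b)<y(a)$. By (\ref{gap}) we have
$Y(ab^\infty)\le Y(ba^\infty)$. Prefixing a word acts on $Y$ as an increasing
affine map, so the inequality survives prefixing $w$ or $\bar w$. Therefore
$D(wab^\infty)\le D(wba^\infty)$.

Let $w$ be good. If $D(wab^\infty)\le0$, then $wa$ is good. If not, then
$D(wba^\infty)>0$ and $wb$ is good. We thus obtain a sequence $\omega$ all of
whose prefixes are good. Changing the cuts after the $n$-th changes $Y$ by at
most $b^{2n}$, so $D(\omega)=0$, and (iv) is proved. For example, the sequences
$(\frac35,\frac45,\frac45,\ldots)$ and $(\frac45,\frac35,\frac35,\ldots)$ both
give $Y=\frac15$. Here the sizes of the pieces fluctuate while $Y$ does not, so
stationarity cannot be omitted from (iii).

There remain the other quantities studied in Ref.~\cite{demartino}, namely the
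largest pieces and the average density $f(W)$ of pieces of size $W$. The former
are easily dealt with. The $n$ largest pieces weigh at least $1-R_n$, so their
average total weight is at least $1-\langle p^n\rangle$. This is the geometrical
value, equal to $n/(n+1)$ for uniform cuts.

The density $f$ is probed by the averages
$\langle\Phi_L\rangle=\int\phi(LW)f(W)\,dW$, which are the subject of (v). We
have seen in (\ref{mean}) that admissibility is sufficient. We now show that it
is necessary, even if $\rho$ is required to be uniform. For $\phi$ of class
$C^2$, the function $V$ is $C^2$ and $\kappa$ is $C^1$ on
$]0,\infty[\,\times\,]0,1[$. Suppose that $\partial_r\kappa(u,q)<0$ at some
point. Consider
\[
E(r,z,x)=\phi\big(r(1-z)\big)+V(rz,x)-V(r,x),
\]
which is the change in the observable when an object of size $r$, broken
geometrically with cut $x$, has its first cut replaced by $z$. From
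(\ref{kappa}) we get $E=0$ and $\partial_zE=-\kappa(r,x)$ at $z=x$.

Fix $n$ and put $L=uq^{-n}$. Take $p$ uniform and let all cuts equal $p$, except
that $p_{n+1}=2q-p$ when $|p-q|<\epsilon$. All cuts remain uniform. If
$p=q+\delta$ with $|\delta|<\epsilon$, then $\Phi_L$ differs from its
geometrical value by
\begin{align*}
E\big(L(q+\delta)^n,\,q-\delta,\,q+\delta\big)
&=2\delta\,\kappa(u,q)+2\delta^2C_n+o(\delta^2),\\
C_n&=\frac{nu}{q}\,\partial_r\kappa(u,q)+\partial_q\kappa(u,q)
+\partial_z^2E(u,q,q).
\end{align*}
Integrating over $\delta$, we see that $\langle\Phi_L\rangle$ changes by
$\frac43C_n\epsilon^3+o(\epsilon^3)$. Only the first term of $C_n$ depends on
$n$, and it tends to $-\infty$. Choosing $n$ large and then $\epsilon$ small
gives a breaking that does better than the geometrical one. This proves (v).

The criterion is easy to use. If $\phi$ is twice continuously differentiable for
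$W>0$, then
\[
r\big[\phi'(rv)-\phi'(rqv)\big]=\int_{qv}^v(rx)^2\phi''(rx)\,\frac{dx}{x^2},
\]
so $\phi$ is admissible whenever $W^2\phi''(W)$ is nondecreasing. For
$\phi(W)=W^k$ with any real $k>1$, the kernel is strictly increasing in $r$, and
(\ref{mean}) gives
\begin{equation}
\bigg\langle\sum_sW_s^k\bigg\rangle\ \ge\
\bigg\langle\frac{(1-p)^k}{1-p^k}\bigg\rangle ,
\end{equation}
with equality only for the geometrical breaking. As $k$ decreases to $1$, the
quantity $(1-\sum_sW_s^k)/(k-1)$ increases to the entropy. By monotone
convergence,
\begin{equation}
\bigg\langle-\sum_sW_s\log W_s\bigg\rangle\ \le\
\bigg\langle-\log(1-p)-\frac{p\log p}{1-p}\bigg\rangle ,
\end{equation}
and the right-hand side is $\pi^2/6$ for uniform cuts.

Convexity of $\phi$, on the other hand, is not enough. Let $K_n$ be the number
of pieces hit by $n$ independent uniform points of the object. In the
exchangeable family simulated in Ref.~\cite{gm}, stronger dependence was seen to
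raise $\langle K_n\rangle$. Since $\langle K_2\rangle=2-\langle Y\rangle$,
statement (i) shows that the geometrical breaking does maximize
$\langle K_2\rangle$. The same cannot be true for every $n$.

To see this, let the number of points be Poisson with mean $L$. The mean number
of pieces hit is then $L-\langle\Phi_L\rangle$, with $\phi(W)=e^{-W}-1+W$. For
this $\phi$ we have $(1-q)\kappa(r,q)=\sum_{j\ge0}\psi(u_j)$, where
$\psi(v)=v(e^{-qv}-e^{-v})$. If $\phi$ were admissible, the function
\[
\Psi(v)=\lim_{n\to\infty}(1-q)\,\kappa\Big(\frac{vq^{-n}}{1-q},q\Big)
=\sum_{j\in\mathbb Z}\psi(vq^j)
\]
would be nondecreasing. As $\Psi(qv)=\Psi(v)$, it would be constant. But for
$\theta=2\pi/\log q$ we have
\[
\int_q^1\Psi(v)\,v^{i\theta-1}dv=\int_0^\infty\psi(v)\,v^{i\theta-1}dv
=\Big(\frac1q-1\Big)\Gamma(1+i\theta)\ne0,
\]
whereas the first integral vanishes for a constant $\Psi$. So $\phi$ is not
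admissible. By the proof of (v), some breaking with uniform cuts has a larger
Poisson average than the geometrical one, and hence a larger
$\langle K_n\rangle$ for at least one $n$.

In conclusion, the two properties found in Ref.~\cite{demartino} for a single
repeated cut extend to dependent cuts in a quantitative form. The geometrical
value of $\langle Y\rangle$ is the exact minimum over all breakings with the
same cut law, and that of $\langle Y^2\rangle$ is the exact minimum over the
stationary ones. These are, in each class, the highest moments for which such a
statement holds. Lack of self-averaging is unavoidable for stationary random
cuts, while for general cuts with two equally likely values it is unavoidable
exactly when $a^2+b^2<1$. We have not determined the least stationary variance
for uniform cuts, which lies between $1/47$ and $1/24$. Nor have we classified
all the laws $\rho$ with $a>0$ and $a^2+b^2\ge1$ that admit a breaking with
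constant $Y$.

\begin{thebibliography}{99}
\bibitem{demartino} A. De Martino, The geometrically broken object,
arXiv:cond-mat/9805204 (1998).
\bibitem{df} B. Derrida and H. Flyvbjerg, J. Phys. A \textbf{20}, 5273 (1987).
\bibitem{derrida} B. Derrida, Physica D \textbf{107}, 186 (1997).
\bibitem{fmw} R. Fuentes-Garc\'{\i}a, R. H. Mena and S. G. Walker, Commun.
Stat. Simul. Comput. \textbf{39}, 669 (2010).
\bibitem{dmp} P. De Blasi, R. H. Mena and I. Pr\"unster, Asymptotic behavior of
the number of distinct values in a sample from the geometric stick-breaking
process, arXiv:2101.07607.
\bibitem{gm} M. F. Gil-Leyva and R. H. Mena, Stick-breaking processes with
exchangeable length variables, arXiv:2008.04475.
\bibitem{glmp} M. F. Gil-Leyva, A. Lijoi, R. H. Mena and I. Pr\"unster, Markov
stick-breaking processes, arXiv:2601.16561.
\bibitem{lorentz} G. G. Lorentz, Amer. Math. Monthly \textbf{60}, 176 (1953).
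\bibitem{tchen} A. H. Tchen, Ann. Probab. \textbf{8}, 814 (1980).
\bibitem{epstein} L. G. Epstein, J. Econ. Theory \textbf{31}, 133 (1983).
\bibitem{bkl} A. Bommier, A. Kochov and F. Le Grand, J. Math. Econ.
\textbf{83}, 48 (2019).
\bibitem{mn} I. Meilijson and A. N\'adas, J. Appl. Probab. \textbf{16}, 671
(1979).
\bibitem{jenkinson} O. Jenkinson, Ergodic Theory Dynam. Systems \textbf{39},
2593 (2019).
\bibitem{wang} B. Wang and R. Wang, Math. Oper. Res. \textbf{41}, 808 (2016).
\bibitem{renyi} A. R\'enyi, Acta Math. Acad. Sci. Hungar. \textbf{8}, 477
(1957).
\end{thebibliography}
\end{document}
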